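\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left|#1\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Variance of Polyspectra of Random Waves]{A Short Proof of the Variance
Asymptotics for Polyspectra of Spherical and Euclidean Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

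\begin{abstract}
Grotto, Maini and Todino found the high-frequency asymptotics of the variance of all
polyspectra of Berry's model and of Random Hyperspherical Harmonics, and showed that
the leading constants are strictly positive. We give a short, self-contained proof of
their theorem. Positivity follows from one inequality between measures, which replaces
an odd power of the covariance by an even one. The asymptotics follow from one
integration by parts, which is the same in both geometries and for all orders and
dimensions. The argument also supplies an antipodal term that is needed for spherical
caps larger than a hemisphere.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and Main Results}\label{sec:intro}

\emph{Random waves} are Gaussian fields whose samples are Laplace eigenfunctions with
a prescribed eigenvalue. Berry \cite{Berry} proposed them as a model for highly excited
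states of chaotic systems, and Zelditch \cite{Zelditch} studied their counterparts on
compact manifolds. The Wiener chaos expansion of a local functional of a random wave
consists of integrals of Hermite polynomials of the field, called \emph{polyspectra}.
To prove a limit theorem for the functional, one first needs the exact order of their
variances.

On $\R^d$ and on the sphere $S^d$ this order is given by a theorem of Grotto, Maini and
Todino \cite{GMT}. Its delicate part concerns odd orders, where the leading constant is
the integral of an oscillating function and might a priori vanish. That it does not had
been conjectured in \cite{MW,MR}. The proof in \cite{GMT} uses Kluyver's formula to
identify the constant with a value of the density of a uniform random walk, and then
argues by induction with a recursion for these densities from \cite{BSV}. The
asymptotics are derived case by case from estimates on Bessel functions, and are
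carried over to the sphere by Hilb's formula, with a further analysis of remainders.

The proof in this note needs none of these tools. It rests on two observations. First,
up to a positive definite error, \emph{two} factors of the Euclidean covariance can be
exchanged for \emph{one} such factor and a non-negative function. An odd power thus
becomes an even one, and no cancellation is left to control. Second, the Euclidean and
spherical covariances solve differential equations of the same form, so that a single
estimate covers every case of the theorem.

\subsection*{Notation}
We write $\omega_d$ for the volume of $S^d\subset\R^{d+1}$ and $\mu$ for the uniform
probability measure on $S^{d-1}\subset\R^d$. In both $\R^d$ and $S^d$, $dx$ is the
volume element, $|A|$ and $\chi_A$ are the volume and the indicator of a set $A$,
$\dist$ is the geodesic distance, and $B$ is a geodesic ball of radius $R$. The Fourier
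transform of a finite measure on $\R^d$ is $\hat\nu(x)=\int e^{ix\cdot\xi}d\nu(\xi)$,
and integrable functions are identified with the measures they define. The constants
$C$, and those implied by $O(\cdot)$, may depend on $d,q,R$ but never on the frequency.

\subsection{The Two Models}
Let $d\geq2$. \emph{Berry's model} $U_\lambda$, $\lambda>0$, and the \emph{Random
Hyperspherical Harmonic} $T_\ell$, $\ell\in\N$, are the centered Gaussian fields on
$\R^d$ and $S^d$ with respective covariances
\[
  j_d(\lambda|x-y|)=\hat\mu(\lambda(x-y)),\qquad \G_{d,\ell}(\cos\dist(x,y)),
\]
where $\G_{d,\ell}$ is the Gegenbauer polynomial normalized by $\G_{d,\ell}(1)=1$.
Explicitly,
\begin{equation}\label{eq:cov}
  j_d(t)=\int e^{it\theta_1}d\mu(\theta),\qquad
  \G_{d,\ell}(\cos r)=\int(\cos r+i\theta_1\sin r)^\ell d\mu(\theta),
\end{equation}
the second formula being Laplace's integral \cite[\S4.10]{Szego}. In particular
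$\G_{d,\ell}(-t)=(-1)^\ell\G_{d,\ell}(t)$. Both $j_d(t)$ and
$G(r)=\G_{d,\ell}(\cos r)$ are radial eigenfunctions of the Laplacian:
\begin{equation}\label{eq:ode}
  j_d''+\frac{d-1}{t}\,j_d'+j_d=0,\qquad
  G''+(d-1)\cot (r)\,G'+\ell(\ell+d-1)G=0.
\end{equation}
Our proof uses no other property of these functions.

\subsection{Polyspectra and Their Variance}
Let $H_q$ be the monic Hermite polynomial of degree $q\geq2$ for the standard Gaussian
law. We study
\[
  V^E_{d,R}(q,\lambda)=\var\int_B H_q(U_\lambda(x))dx,\qquad
  V^S_{d,R}(q,\ell)=\var\int_B H_q(T_\ell(x))dx.
\]
Jointly Gaussian standard variables satisfy
$\mathbb E[H_q(X)H_q(Y)]=q!\,\mathbb E[XY]^q$ \cite[Proposition 2.2.1]{NP}. Hence, if
$V$ is either variance and $K$ the corresponding covariance,
\begin{equation}\label{eq:var}
  V=q!\int_B\int_B K(x,y)^q\,dxdy.
\end{equation}

\subsection{High-Frequency Asymptotics}
The rate of decay of $V$ is described by
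\[
  \tau(L)=\begin{cases}
    L^{1-d} & q=2,\\
    L^{-2}\log L & (d,q)=(2,4),\\
    L^{-d} & \text{otherwise.}
  \end{cases}
\]

\begin{theorem}\label{thm:main}
For all $d,q\geq2$ there is a constant $c^d_q\in(0,\infty)$, depending only on $d$ and
$q$, with the following properties.
\begin{itemize}
\item (Euclidean) For every $R>0$, as $\lambda\to\infty$,
\[
  V^E_{d,R}(q,\lambda)=c^d_q\,q!\,\tau(\lambda)(1+o(1))\cdot
  \begin{cases}
    \int_B\int_B|x-y|^{1-d}dxdy & q=2,\\[2pt]
    \omega_{d-1}|B| & q\geq3.
  \end{cases}
\]
\item (Hyperspherical) For every $R\in(0,\pi]$, as $\ell\to\infty$,
\[
  V^S_{d,R}(q,\ell)=c^d_q\,q!\,\tau(\ell)(1+o(1))\cdot
  \begin{cases}
    \int_B\int_B(\sin\dist(x,y))^{1-d}dxdy & q=2,\\[2pt]
    \omega_{d-1}\pa{|B|+(-1)^{q\ell}|B\cap(-B)|} & q\geq3.
  \end{cases}
\]
\end{itemize}
The geometric factors on the right are finite and positive, except when $R=\pi$ and
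$q\ell$ is odd; in that case $V^S_{d,\pi}(q,\ell)=0$. If $q\geq3$ and $(d,q)\neq(2,4)$,
then
\begin{equation}\label{eq:I}
  c^d_q=I^d_q\coloneqq\lim_{t_0\to\infty}\int_0^{t_0}j_d(t)^qt^{d-1}dt.
\end{equation}
\end{theorem}

\begin{remark}\label{rmk:statement}
This is \cite[Theorem 1.3]{GMT}, which we quote in its arXiv version, with the
dependence on the domain made explicit. On the sphere, for $q\geq3$ and either
$R\leq\pi/2$ or $R=\pi$, the two statements are identical, because $|B\cap(-B)|$ is
then $0$ or $\omega_d$. In the Euclidean case, and for $q=2$, they differ only by a
positive factor independent of the frequency, which we have moved out of $c^d_q$.

For $\pi/2<R<\pi$ the term $|B\cap(-B)|$ is a correction, and it cannot be left out.
Indeed, if $q\ell$ is odd then $H_q(T_\ell)$ is an odd function on $S^d$, so that
$V^S_{d,R}(q,\ell)=V^S_{d,\pi-R}(q,\ell)$ exactly. For these radii and odd $q$, the
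sequence $\ell^dV^S_{d,R}(q,\ell)$ has two different positive limits along even and odd
$\ell$.
\end{remark}

\begin{remark}\label{rmk:biblio}
The result and the proof are related to earlier work as follows.
\begin{itemize}
\item (Special cases) Before \cite{GMT}, parts of the theorem were obtained in
\cite{NPR} for the plane, in \cite{MW,MR,Rossi} for whole spheres, and in
\cite{Todino} for caps of $S^2$. Positivity for odd $q\geq5$ is due to \cite{GMT}. The
Euclidean statement appears with the present normalization in \cite{Grotto}, where it
is used to prove Central Limit Theorems.
\item (Positivity) We take from \cite{GMT} the idea of reading positivity from the
convolution powers of $\mu$, starting from the density of $\mu\ast\mu$. Lower bounds on
variances through the spectral identity \eqref{eq:spectral} are developed by
Lachi\`eze-Rey \cite{LR} and Gass \cite{Gass}, who reduce them to the mass of a
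convolution power near the origin. What we add is the change of parity in Section
\ref{sec:parity}, which makes it unnecessary to study any power beyond the second.
\item (Integration domains) The reduction to one variable and the use of integration by
parts also occur in \cite{GMT}, and in \cite{Maini} for Euclidean sets of finite
perimeter. Lemma \ref{lem:weight} adapts the usual proof that covariograms are Lipschitz
\cite{Galerne,Maini}, with the geodesic flow in place of translations.
\item (Oscillations) Lemma \ref{lem:wave} is a weak form of classical estimates, and we
prove it by the classical method of Liouville; \emph{cf.} \cite[Chapter VIII]{Szego}.
\end{itemize}
\end{remark}

Section \ref{sec:parity} contains the lower bound for odd orders. Section
\ref{sec:asymptotics} computes the asymptotics and completes the proof of Theorem
\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
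\section{From Odd to Even Powers}\label{sec:parity}

In this section $B\subset\R^d$. For every finite measure $\nu$, Fubini's theorem gives
\begin{equation}\label{eq:spectral}
  \int_B\int_B\hat\nu(\lambda(x-y))dxdy=\int|\hat\chi_B(\lambda\xi)|^2d\nu(\xi),
\end{equation}
so the left-hand side is monotone in $\nu$. By \eqref{eq:var}, the variance corresponds
to $\nu=\mu^{\ast q}$. We therefore look for a smaller measure whose Fourier transform
does not change sign.

\begin{lemma}\label{lem:h}
There is a non-negative $h\in L^1(\R^d)$ such that
\[
  \hat h\geq0,\qquad \hat h(0)>0,\qquad \mu\ast h\leq\mu\ast\mu.
\]
\end{lemma}

\begin{proof}
If $\theta,\theta'$ are independent with law $\mu$, then
$|\theta+\theta'|^2=2+2\theta\cdot\theta'$, and $\theta\cdot\theta'$ has density
$C(1-s^2)^{(d-3)/2}$ on $(-1,1)$. Thus the rotation invariant measure $\mu\ast\mu$ has
a continuous positive density on $\{0<|\xi|<2\}$. Let $\epsilon>0$ be its minimum on the
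annulus $\{1/2\leq|\xi|\leq3/2\}$.

Let $b$ be the indicator of $\{|\xi|\leq1/4\}$ and put $h=\epsilon\,b\ast b$. Since
$\hat b$ is real, $\hat h=\epsilon\hat b^2\geq0$, and $\hat h(0)>0$. Moreover
$0\leq h\leq\epsilon$, and $h(\xi)=0$ for $|\xi|>1/2$. Hence $\mu\ast h$ is at most
$\epsilon$ on the annulus and vanishes outside it.
\end{proof}

\begin{corollary}\label{cor:positive}
If $q\geq3$ is odd, then
$\liminf_{\lambda\to\infty}\lambda^dV^E_{d,R}(q,\lambda)>0$.
\end{corollary}

\begin{proof}
Convolving the inequality of Lemma \ref{lem:h} with $\mu^{\ast(q-2)}$ gives
$\mu^{\ast q}\geq\mu^{\ast(q-1)}\ast h$. By \eqref{eq:var}, \eqref{eq:spectral} and the
substitution $z=\lambda(x-y)$,
\[
  \frac{\lambda^d}{q!}V^E_{d,R}(q,\lambda)
  \geq\int_{\R^d}\hat\mu(z)^{q-1}\hat h(z)\,|B\cap(B+z/\lambda)|\,dz.
\]
The integrand is non-negative, because $\hat\mu$ is real and $q-1$ is even. By Fatou's
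lemma the lower limit is at least $|B|\int\hat\mu^{q-1}\hat h\,dz$. This is positive,
since $\hat\mu^{q-1}\hat h$ is continuous and positive at the origin.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fluctuation Asymptotics in Both Geometries}\label{sec:asymptotics}

\subsection{Reduction to One Variable}
Put $s(r)=r$ and $r_*=2R$ on $\R^d$, and put $s(r)=\sin r$ and $r_*=\pi$ on $S^d$.

\begin{lemma}\label{lem:weight}
There is a Lipschitz function $W$ on $[0,r_*]$ such that, for every measurable $F$ that
is bounded or non-negative,
\begin{equation}\label{eq:weight}
  \int_B\int_BF(\dist(x,y))dxdy=\int_0^{r_*}F(r)W(r)s(r)^{d-1}dr.
\end{equation}
It satisfies $W(0)=\omega_{d-1}|B|$ and, on the sphere,
$W(\pi)=\omega_{d-1}|B\cap(-B)|$.
\end{lemma}

\begin{proof}
For a point $x$ and a unit tangent vector $v$ at $x$, let $\gamma_r$ be the geodesic
$x+rv$, respectively $x\cos r+v\sin r$. Define
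\[
  W(r)=\iint\chi_B(\gamma_0)\chi_B(\gamma_r)\,dvdx,
\]
where $dv$ is the surface measure, of total mass $\omega_{d-1}$. Polar coordinates
around $x$ give \eqref{eq:weight}. The two values of $W$ follow from $\gamma_0=x$ and,
on the sphere, $\gamma_\pi=-x$. The geodesic flow preserves $dvdx$, so
\[
  |W(r+\delta)-W(r)|
  \leq\iint|\chi_B(\gamma_{r+\delta})-\chi_B(\gamma_r)|\,dvdx
  =\iint|\chi_B(\gamma_\delta)-\chi_B(\gamma_0)|\,dvdx.
\]
The last integrand vanishes unless $x$ lies within distance $\delta$ of $\partial B$,
and such points fill a volume $O(\delta)$.
\end{proof}

We now measure distances in units of the inverse frequency. On the sphere we also fold
$[0,\pi]$ onto $[0,\pi/2]$, using the parity of $\G_{d,\ell}$. Let $\alpha=(d-1)/2$ and
adopt the following notation:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
   & L & a & k_L(t) & s_L(t) & w(r)\\ \hline
  \R^d & \lambda & 2R & j_d(t) & t & W(r)\\
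  S^d & \ell+\alpha & \pi/2 & \G_{d,\ell}(\cos\frac tL) & L\sin\frac tL
      & W(r)+(-1)^{q\ell}W(\pi-r)
\end{array}
\]
By \eqref{eq:var} and \eqref{eq:weight}, in both geometries
\begin{equation}\label{eq:onevar}
  \frac{L^d}{q!}V=\int_0^{aL}f_L(t)dt,\qquad f_L(t)=k_L(t)^qs_L(t)^{d-1}w(t/L).
\end{equation}
We treat even and odd $\ell$ separately, so that $w$ is a fixed Lipschitz function on
$[0,a]$, and we always take $L$ large. Note that
\begin{equation}\label{eq:s}
  2t/\pi\leq s_L(t)\leq t,\qquad |s_L'(t)|\leq1,\qquad 0\leq t\leq aL.
\end{equation}
Moreover, as $L\to\infty$,
\begin{equation}\label{eq:local}
  k_L(t)\to j_d(t),\quad s_L(t)\to t
  \qquad\text{locally uniformly, with first derivatives.}
\end{equation}
On the sphere this follows from \eqref{eq:cov}, because
$(\cos\frac tL+i\theta_1\sin\frac tL)^\ell\to e^{it\theta_1}$ uniformly for
$|\theta_1|\leq1$ and $t$ in a compact subset of $\mathbb C$.

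\subsection{The Oscillating Tail}
Away from the origin, the function $u_L=s_L^\alpha k_L$ is close to a sinusoid.

\begin{lemma}\label{lem:wave}
There are complex numbers $\zeta_L\to\zeta\neq0$, with $\zeta$ depending only on $d$,
such that
\[
  u_L(t)=\re(\zeta_Le^{it})+O(1/t),\qquad 1\leq t\leq aL.
\]
\end{lemma}

\begin{proof}
Let $\kappa=0$ on $\R^d$ and $\kappa=L^{-2}$ on $S^d$. Since
$\ell(\ell+d-1)=L^2-\alpha^2$, both equations \eqref{eq:ode} read
$k_L''+2\alpha(s_L'/s_L)k_L'+(1-\alpha^2\kappa)k_L=0$. With $s_L''=-\kappa s_L$ and
$(s_L')^2=1-\kappa s_L^2$, this becomes
\[
  u_L''+u_L=\alpha(\alpha-1)s_L^{-2}u_L.
\]
Set $Z_L=(u_L-iu_L')e^{-it}$. Then $u_L=\re(Z_Le^{it})$ and
$Z_L'=-i(u_L''+u_L)e^{-it}$, so $|Z_L'|\leq Ct^{-2}|Z_L|$ by \eqref{eq:s}. Gronwall's
inequality, forwards and backwards, yields
\[
  e^{-C}|Z_L(1)|\leq|Z_L(t)|\leq e^C|Z_L(1)|,\qquad 1\leq t\leq aL.
\]
On $\R^d$ the function $Z_L=Z$ does not depend on $L$, and on $S^d$ we have $Z_L\to Z$
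pointwise by \eqref{eq:local}. In both cases $Z_L$ is therefore bounded on $[1,aL]$
uniformly in $L$, and integrating the bound on $Z_L'$ gives
\begin{equation}\label{eq:Z}
  |Z_L(t)-Z_L(t')|\leq C/t,\qquad 1\leq t\leq t'\leq aL.
\end{equation}
In particular $Z(t)$ has a limit $\zeta$ as $t\to\infty$. It is not zero, because
$|Z(1)|\geq j_d(1)\geq\cos1>0$. Take $\zeta_L=Z_L(aL)$. Then \eqref{eq:Z} gives the
stated expansion. It also gives $\limsup_L|\zeta_L-\zeta|\leq2C/t$ for every $t\geq1$,
so $\zeta_L\to\zeta$.
\end{proof}

Let $\beta=\alpha(q-2)$, and let $m_q$ be the mean of $\cos^q$ over a period. We have
\[
  f_L=u_L^q\,g_L,\qquad g_L(t)=s_L(t)^{-\beta}w(t/L).
\]
The next estimate replaces $u_L^q$ by the mean of the $q$-th power of the sinusoid.

\begin{corollary}\label{cor:tail}
Fix any Lipschitz function $w$ on $[0,a]$. Uniformly in $1\leq t_0\leq t_1\leq aL$,
\begin{equation}\label{eq:tail}
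  \int_{t_0}^{t_1}f_L\,dt=m_q|\zeta_L|^q\int_{t_0}^{t_1}g_L\,dt
  +O\pa{t_0^{-\beta}+\int_{t_0}^{t_1}t^{-\beta-1}dt}.
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:wave}, $u_L^q=m_q|\zeta_L|^q+P_L'+O(1/t)$, where $P_L$ is a
trigonometric polynomial bounded uniformly in $L$. By \eqref{eq:s} and $1/L\leq a/t$,
we have $|g_L|\leq Ct^{-\beta}$ and $|g_L'|\leq Ct^{-\beta-1}$ almost everywhere. Hence
the error term in \eqref{eq:tail} bounds both $\int_{t_0}^{t_1}|g_L|t^{-1}dt$ and
\[
  \int_{t_0}^{t_1}P_L'g_L\,dt
  =\big[P_Lg_L\big]_{t_0}^{t_1}-\int_{t_0}^{t_1}P_Lg_L'\,dt.\qedhere
\]
\end{proof}

\subsection{Variance of Euclidean and Hyperspherical Polyspectra}
The three rates in the theorem correspond to three behaviors of the main term of
\eqref{eq:tail}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first identify the geometric factors by Lemma \ref{lem:weight}. For $q=2$, the choice
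$F=s^{1-d}$ in \eqref{eq:weight} shows that the factor equals
$\int_0^{r_*}W=\int_0^aw$, and is finite and positive. For $q\geq3$ it equals $w(0)$. A
cap of radius $R<\pi$ has $|B\cap(-B)|<|B|$, so $w(0)>0$ unless $B=S^d$ and $q\ell$ is
odd. In that case $W$ is constant, $w\equiv0$, and $V=0$ by \eqref{eq:onevar}.

Since $L/\ell\to1$ on the sphere, it remains to evaluate the integral in
\eqref{eq:onevar}. By \eqref{eq:local}, for each fixed $t_0$,
\begin{equation}\label{eq:head}
  \int_0^{t_0}f_L\,dt\xrightarrow{L\to\infty}w(0)\int_0^{t_0}j_d(t)^qt^{d-1}dt.
\end{equation}

\emph{The case $q=2$.} Here $\beta=0$ and $m_2=1/2$. With $t_0=1$ and $t_1=aL$,
\eqref{eq:tail} and \eqref{eq:head} give
\[
  \int_0^{aL}f_L\,dt=\tfrac12|\zeta_L|^2L\int_0^aw(r)dr+O(\log L).
\]
This is the claim, with $c^d_2=\frac12|\zeta|^2>0$.

\emph{The case $(d,q)=(2,4)$.} Here $\beta=1$ and $m_4=3/8$. Since $w$ is Lipschitz and
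$1/\sin r-1/r$ is bounded on $(0,\pi/2]$, we have $g_L(t)=w(0)/t+O(1/L)$. The same
choice of $t_0,t_1$ gives
\[
  \int_0^{aL}f_L\,dt=\tfrac38|\zeta_L|^4w(0)\log L+O(1).
\]
This is the claim, with $c^2_4=\frac38|\zeta|^4>0$.

\emph{All other cases.} If $q$ is odd, then $m_q=0$ and $\beta\geq1/2$. If $q$ is even,
then $\beta=(d-1)(q/2-1)\geq2$. Either way \eqref{eq:tail} yields
\begin{equation}\label{eq:small}
  \abs{\int_{t_0}^{t_1}f_L\,dt}\leq Ct_0^{-1/2},\qquad 1\leq t_0\leq t_1\leq aL.
\end{equation}
On $\R^d$, with $w\equiv1$ and $L$ arbitrarily large, this is Cauchy's criterion for the
limit \eqref{eq:I}. So $I^d_q$ exists and is finite. For the weight $w$ of
\eqref{eq:onevar}, we combine \eqref{eq:head} with \eqref{eq:small}, letting first
$L\to\infty$ and then $t_0\to\infty$, and obtain
\[
  L^dV\longrightarrow q!\,w(0)\,I^d_q
\]
in both geometries. Finally, $I^d_q>0$. For even $q$ the integrand in \eqref{eq:I} is
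non-negative and not identically zero. For odd $q$, the Euclidean limit
$q!\,\omega_{d-1}|B|I^d_q$ that we have just computed is positive by Corollary
\ref{cor:positive}.
\end{proof}

\end{document}
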